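# A greedy proof of the Bowen formula for symbolic shrinking targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melián Pérez proved a Bowen formula for the dimension of a shrinking target set in a finite or countable Markov shift, measured with respect to a weak Gibbs measure. We give a short proof from the definitions, under weaker hypotheses. For the lower bound we take a family of cylinders of small total weight and greedily build one point of the target set that the family misses. No Cantor set, mass distribution, auxiliary Gibbs measure or transference principle is needed.

## 1. Introduction

### Setting

Let $(\Sigma,\sigma)$ be a topologically mixing one-sided Markov shift on a finite or countable alphabet. A *word* is a finite admissible string $u=u_0\dots u_{n-1}$. Its length is $|u|=n$ and its cylinder is $[u]$. We write $u\preceq v$ if $u$ is a prefix of $v$, possibly equal to $v$.

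The shift has *big images* (BI) if there is a finite set $I_0$ of letters such that every letter can be followed by a member of $I_0$. This holds for finite alphabets and for shifts with big images and preimages (BIP).

Let $\phi:\Sigma\to\mathbb R$ be continuous and put $S_n\phi=\sum_{j<n}\phi\circ\sigma^j$. An invariant probability $\mu$ is *local weak Gibbs* for $\phi$ if
$$
\frac1{c(u_0)K_n}\le \frac{\mu[u]}{\exp(S_n\phi(x)-nP_*)}\le c(u_0)K_n
\qquad(|u|=n,\ x\in[u]). \tag{1}
$$
Here $P_*\in\mathbb R$, $c(\cdot)\ge1$, and $K_n\ge1$ is nondecreasing with $\log K_n=o(n)$. The measure is *Gibbs* if $c$ and $(K_n)$ are bounded. In [M], (1) is required for almost every $x\in[u]$, cylinders being understood to have positive measure. By continuity this is the same condition.

Throughout, $\mu$ is an atomless local weak Gibbs measure for $\phi$. Define
$$
\mathcal H^t(E)=\lim_{N\to\infty}\inf\Big\{\sum_{u\in\mathcal U}\mu[u]^t:\ E\subset\bigcup_{u\in\mathcal U}[u],\ \ |u|\ge N\text{ for all }u\in\mathcal U\Big\}
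$$
and $\dim_\mu E=\inf\{t>0:\mathcal H^t(E)=0\}$.

We have $M_n:=\sup_{|u|=n}\mu[u]\to0$, since otherwise König's lemma would give an atom. In particular $\dim_\mu E\le1$.

Fix a word $p$, a point $w\in\Sigma$ and integers $\ell_n\ge0$. Put $\tau_n=w_0\dots w_{\ell_n}$ and
$$
W=\{x\in[p]:\sigma^nx\in[\tau_n]\text{ for infinitely many }n\},\qquad
s=\liminf_{n\to\infty}-\frac1n\log\mu[\tau_n].
$$
As in [M], we assume throughout that
$$
s<\infty,\quad\text{and either }(K_n)\text{ is bounded or }\ell_n=O(n). \tag{2}
$$
Let $P$ denote the Gurevich pressure, which is the topological pressure when the alphabet is finite. Set
$$
G(t)=P(t\phi)-tP(\phi).
$$

The main theorem of [M] has two parts. Both assume that the limit defining $s$ exists.

**Theorem A** ([M]). *Let the alphabet be finite, and suppose that $t\phi$ has a mixing weak Gibbs measure for each $0<t\le1$. Then $\dim_\mu W=T$, where $T$ is the unique root of $G(t)=st$.*

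**Theorem B** ([M]). *Assume BIP, that $\mu$ is Gibbs, that $\sum_{n\ge1}\operatorname{var}_n\phi<\infty$ and that $\sup\phi<\infty$. Suppose that for some $0<t_1\le1$,*
$$
st_1<G(t_1)<\infty,\qquad -\sum_i\mu[i]^{t_1}\log\mu[i]<\infty .
$$
*Then*
$$
\dim_\mu W=\sup\{t\ge t_1:G(t)>st\}=\inf\{t>0:G(t)<st\}.
$$
*If $\phi$ is weakly Hölder, this number solves $G(t)=st$.*

### Earlier proofs

Formulas of this kind go back to Hill and Velani [HV] for expanding rational maps. Infinite conformal systems were treated by Urbański [U] and Reeve [R], and the Gauss map by Li, Wang, Wu and Xu [LWWX]. See [HHL] for a recent survey. The upper bound is a routine covering estimate. There are two main routes to the lower bound.

The first constructs a Cantor subset and a measure on it. The proof in [M] starts from a weak Gibbs measure for $t\phi$, which is assumed in Theorem A and supplied by Sarig's theory [S] in Theorem B. It selects typical cylinders using mixing and the theorems of Birkhoff and Egorov. It then builds a Cantor set and applies a generalized Hungerford lemma. Reeve's proof, for maps with full branches, uses a Bernoulli measure on a finite set of blocks instead. It still needs the law of large numbers, Egorov's theorem, and a measure on a tree with rapidly growing parameters.

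The second route uses a general transference or content principle, as in Wang–Zhang [WZ], Eriksson-Bique [E] and He [H1, H2]. Applications can then be short, but the principle must be proved first. The treatment of shrinking targets in [H2] rests on a large intersection criterion and the Besicovitch covering theorem, and it still needs a suitable Gibbs measure. It concerns Hausdorff dimension in Ahlfors regular spaces, and it also gives large intersection properties, which we do not discuss.

### What is new

**Theorem 1.** *Assume BI and let $t>0$.*

1. *If $G(t)<st$, then $\mathcal H^t(W)=0$.*
2. *If $st<G(t)\le\infty$, then $\mathcal H^t(W)>0$.*

**Corollary 2.** *Assume BI and put $D=\dim_\mu W$.*

(a) *We have $\sup\{t>0:G(t)>st\}\le D\le\inf\{t>0:G(t)<st\}$. Both inequalities are equalities if $s>0$ or if $\mu$ is Gibbs.*

(b) *If $st_1<G(t_1)<\infty$ for some $t_1>0$, then $D>t_1$ and $G(D)=sD$. Such a $t_1$ always exists when the alphabet is finite.*

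Corollary 2 contains Theorems A and B, as well as the bounds in [M, Theorems 5.4 and 5.5]. It removes the auxiliary measures from Theorem A. From Theorem B it removes big preimages, the entropy series, and the assumptions of summable variations, boundedness above and Hölder continuity. The limit defining $s$ need not exist.

The main contribution is the proof of the lower bound in Section 4, which rests on one averaging inequality. The ratio used there is modelled on Lutz's description of dimension by gales [L], and choosing the extension on which it is smallest is the usual way to defeat a martingale. Passing to a finite set of blocks is also standard; see [R]. To my knowledge, these ideas have not previously been combined to prove a Bowen formula for shrinking targets.

Sections 2–5 contain the whole proof. Section 6 is a supplement, which recovers the more general lower bound [M, Corollary 5.1] for shifts without BI.

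## 2. Pressure as a sum over loops

This section does not use BI. For a word $u$ of length $n$ put
$$
\rho(u)=\inf_{x\in[u]}\exp(S_n\phi(x)-nP_*).
$$
The definition and (1) give
$$
\rho(uv)\ge\rho(u)\rho(v)>0,\qquad
\frac1{c(u_0)K_{|u|}}\le\frac{\mu[u]}{\rho(u)}\le c(u_0)K_{|u|}. \tag{3}
$$

Let $a=w_0$. A *loop* is a word that begins with $a$ and can be followed by $a$. Loops can be concatenated freely. Let $L_n$ be the set of loops of length $n$, and put $Z_n(t)=\sum_{v\in L_n}\rho(v)^t$ for $t>0$.

We have $Z_{n+m}\ge Z_nZ_m$, and $Z_n>0$ for large $n$ by mixing. By Fekete's lemma, $\frac1n\log Z_n(t)$ converges to its supremum, which lies in $(-\infty,\infty]$. The limit does not depend on the letter $a$, because a fixed prefix and suffix turn loops at one letter into loops at another.

Loops of length $n$ correspond bijectively to points with $\sigma^nx=x$ and $x_0=a$. By definition,
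$$
P(t\phi)=\lim_n\frac1n\log\sum_{\sigma^nx=x,\ x_0=a}e^{tS_n\phi(x)}.
$$
So by (1) and (3), both $Z_n(t)$ and $\sum_{v\in L_n}\mu[v]^t$ have exponential growth rate $P(t\phi)-tP_*$.

At $t=1$ this rate is zero. Indeed,
$$
\mu([a]\cap\sigma^{-n}[a])\le\sum_{v\in L_n}\mu[v]\le1,
$$
and the left side is not summable in $n$, by Poincaré recurrence and the Borel–Cantelli lemma. Hence $P_*=P(\phi)$, and
$$
G(t)=\lim_n\frac1n\log\sum_{v\in L_n}\mu[v]^t=\lim_n\frac1n\log Z_n(t)=\sup_n\frac1n\log Z_n(t). \tag{4}
$$
Thus $G(1)=0$. The first expression shows that $G$ is nonincreasing and, by Hölder's inequality, convex. The last shows that $G$ is lower semicontinuous, since each $Z_n$ is the supremum of its finite subsums.

## 3. The upper bound

Suppose $G(t)<st$. Let $A_n$ be the set of words of length $n$ that begin with $p_0$ and can be followed by $a$. For every $N\ge1$, the cylinders $[u\tau_n]$ with $n\ge N$ and $u\in A_n$ cover $W$.

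By (2), $K_{n+|\tau_n|}=e^{o(n)}$. Apply (1) to $u\tau_n$ and $u$ at a point $x\in[u\tau_n]$, and to $\tau_n$ at $\sigma^nx$. Together with (3), this gives
$$
\mu[u\tau_n]\le e^{o(n)}\rho(u)\,\mu[\tau_n]\qquad\text{uniformly in }u\in A_n .
$$
Fix a word $y$ that begins with $a$ and can be followed by $p_0$. Then $yu$ is a loop for each $u\in A_n$, so
$$
\sum_{u\in A_n}\mu[u\tau_n]^t\le e^{o(n)}\rho(y)^{-t}Z_{n+|y|}(t)\,\mu[\tau_n]^t\le e^{n(G(t)-st)+o(n)}.
$$
This is summable in $n$. Hence $\mathcal H^t(W)=0$. ∎

## 4. The lower bound

Suppose $G(t)>st$, and fix $\lambda$ with $st<\lambda<G(t)$. Note that $\lambda>0$.

### Weights

If $(K_n)$ is bounded, put $\varepsilon=0$. Otherwise use (2) to choose $\varepsilon>0$ with
$$
\lambda+\varepsilon<G(t),\qquad st+\varepsilon\limsup_n|\tau_n|/n<\lambda .
$$
Put $q(u)=\rho(u)^te^{-\varepsilon|u|}$. This weight has four properties.

* **(Q1)** $q(uv)\ge q(u)q(v)>0$.
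* **(Q2)** There is $\kappa>0$ such that $\mu[u]^t\ge\kappa\,q(u)$ for all $u\succeq p$.
* **(Q3)** There are $k\ge1$ and a finite set $V\subset L_k$ with $\sum_{v\in V}q(v)\ge e^{\lambda k}$.
* **(Q4)** The sequence $e^{\lambda n}q(\tau_n)$ is unbounded.

Properties (Q1) and (Q2) follow from (3), because $K_n^te^{-\varepsilon n}$ is bounded. Property (Q3) holds because $e^{-\varepsilon k}Z_k(t)>e^{\lambda k}$ for large $k$, by (4). For (Q4), note that (2) and (3) give $q(\tau_n)\ge\mu[\tau_n]^te^{-\varepsilon|\tau_n|-o(n)}$, and that $\mu[\tau_n]=e^{-sn+o(n)}$ along a subsequence.

Choose a residue class $r$ modulo $k$ along which the sequence in (Q4) is unbounded. By mixing, there is a word $u_*\succeq p$ with $|u_*|\equiv r$ that can be followed by $a$.

Next we close the targets into loops. For each $i\in I_0$ and each residue $j$ modulo $k$, fix a word of length $\equiv j$ that begins with $i$ and can be followed by $a$. Appending a suitable one of these finitely many words to $\tau_n$ gives a loop $b_n\succeq\tau_n$ of length divisible by $k$. By (Q1),
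$$
e^{\lambda n}q(b_n)\text{ is unbounded along }n\equiv r\pmod k. \tag{5}
$$

### Escaping a cover

Put $\delta=\kappa\min\{1,\min_{v\in V}q(v)\}$. Let $\mathcal U$ be any set of words of length at least $|u_*|$ such that
$$
\sum_{z\in\mathcal U}\mu[z]^t<\delta\,q(u_*).
$$
We construct a point of $W$ with no prefix in $\mathcal U$. This will show that $\mathcal H^t(W)\ge\delta q(u_*)>0$.

Define
$$
F(u)=\sum_{z\in\mathcal U,\ z\succeq u}\mu[z]^t,\qquad R(u)=\frac{F(u)}{q(u)} .
$$
Consider words $u\succeq u_*$ that can be followed by $a$ and have length $\equiv r\pmod k$. Call such a word *good* if $R(u)<\delta$ and no proper prefix of $u$ lies in $\mathcal U$. The word $u_*$ is good. We use the following observation.

$(\ast)$ *If $u$ is good, $uv$ is a word and $R(u)<\kappa q(v)$, then no prefix of $uv$ lies in $\mathcal U$.*

Indeed, such a prefix $z$ would satisfy $u\preceq z\preceq uv$. Then $F(u)\ge\mu[z]^t\ge\mu[uv]^t\ge\kappa q(u)q(v)$, a contradiction.

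There are two ways to extend a good word.

**Save.** *If $u$ is good, then for some $v\in V$ the word $uv$ is good and $R(uv)\le e^{-\lambda k}R(u)$.*

The words $uv$ with $v\in V$ are distinct and of equal length, so $\sum_vF(uv)\le F(u)$. By (Q1) and (Q3),
$$
\min_{v\in V}R(uv)\le\frac{\sum_{v}F(uv)}{\sum_{v}q(uv)}\le\frac{F(u)}{e^{\lambda k}q(u)}=e^{-\lambda k}R(u).
$$
For a minimizing $v$, the word $uv$ is good by $(\ast)$, since $R(u)<\delta\le\kappa q(v)$.

**Spend.** *If $u$ is good, $|u|=n$ and $R(u)<\delta q(b_n)$, then $ub_n$ is good.*

Indeed, $R(ub_n)\le R(u)/q(b_n)<\delta$ by (Q1), and $(\ast)$ applies because $\delta\le\kappa$.

Now start from any good word, of length $m$ say. By (5), there is $n>m$ with $n\equiv r$ and $e^{-\lambda(n-m)}\le q(b_n)$. Save $(n-m)/k$ times. This gives a good word $u$ of length $n$ with
$$
R(u)<\delta e^{-\lambda(n-m)}\le\delta q(b_n).
$$
So we can spend, and $ub_n$ is good. Every $x\in[ub_n]$ satisfies $\sigma^nx\in[\tau_n]$.

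Repeat this forever, starting from $u_*$. The resulting infinite sequence lies in $W$ and has no prefix in $\mathcal U$. Theorem 1 is proved. ∎

## 5. The Bowen formula

**Proof of Corollary 2.** Put $f(t)=G(t)-st$. This function is nonincreasing, convex and lower semicontinuous on $(0,\infty)$, and $f(1)\le0$. Since $\mathcal H^t$ is nonincreasing in $t$, Theorem 1 gives
$$
f(t)>0\ \Rightarrow\ t\le D,\qquad f(t)<0\ \Rightarrow\ t\ge D. \tag{6}
$$

(a) The two inequalities are (6). They are equalities whenever $f$ is strictly decreasing on the set where it is finite. This is clear if $s>0$.

If $\mu$ is Gibbs, then (1) gives $M_{n+m}\le CM_nM_m$ for a constant $C$. As $M_n\to0$, it follows that $M_n=O(e^{-\theta n})$ for some $\theta>0$. By (4), $G(t')\le G(t)-\theta(t'-t)$ for $t'>t$. So again $f$ is strictly decreasing where it is finite.

(b) By lower semicontinuity, $f>0$ slightly to the right of $t_1$, so $D>t_1$. On $(t_1,\infty)$ the function $f$ is finite and convex, hence continuous. By (6), $f\ge0$ to the left of $D$ and $f\le0$ to the right. Therefore $f(D)=0$.

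Now let the alphabet is finite. By mixing, every word $u$ lies in a loop $yuy'$, where $|y|$ and $|y'|$ do not depend on $u$. So by (3), the limits in (4) are unchanged if we sum over all words of length $n$. By (1), this says that $P$ is the topological pressure. In particular, $G$ is finite and $G(t)\to h_{\rm top}(\sigma)$ as $t\to0$. This entropy is positive because the shift is mixing and is not a single point. So every small $t_1>0$ satisfies the hypothesis of (b). ∎

**Theorem B** is immediate from (a) and (b).

**Theorem A** follows from (b): the dimension is always a root of $G(t)=st$ in $[0,1]$, so it equals $T$ whenever the root is unique, as the statement presupposes.

Uniqueness is clear if $s>0$. Also, for a finite alphabet, Jensen's inequality gives
$$
\log\sum_{|u|=n}\mu[u]^t\ge-(1-t)\sum_{|u|=n}\mu[u]\log\mu[u],
$$
so $G(t)\ge(1-t)h_\mu$. Hence the root in $[0,1]$ is unique whenever $s+h_\mu>0$. In that case we also recover the estimate $D\ge h_\mu/(h_\mu+s)$ of [M, Theorem 5.3]. In the degenerate case $s=h_\mu=0$, the dimension is still a root, and we make no claim that the root is unique.

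## 6. Supplement: shifts without big images

BI was used only to close the targets into loops. Without it, we can follow an invariant measure back to the letter $a$. The next result contains [M, Corollary 5.1]. It drops the mixing and integrability assumptions made there on the auxiliary measure, and the "hitting point" conditions on $w$.

**Proposition 3.** *Do not assume BI. Put $\bar s=\limsup_n-\frac1n\log\mu[\tau_n]$, and let $0<t\le1$ satisfy $\bar st<G(t)<\infty$. Suppose that either*

(i) *$(K_n)$ is bounded, or*

(ii) *$\ell_n=O(n)$ and $t\phi$ has a local weak Gibbs measure $\nu$.*

*Then $\mathcal H^t(W)>0$.*

**Proof.** Fix $\lambda$ with $\bar st<\lambda<G(t)$. In case (i), put $\varepsilon=0$ and $\nu=\mu$. In case (ii), choose $\varepsilon>0$ with
$$
\lambda+2\varepsilon<G(t),\qquad \bar st+\varepsilon\big(1+2\limsup_n|\tau_n|/n\big)<\lambda .
$$
Define $q$ as before, so that (Q1)–(Q3) hold. There is $C\ge1$ such that
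$$
\frac{\nu[y]}{\nu[z]}\le Ce^{\varepsilon|z|}\,\frac{q(y)}{q(z)}\qquad(p\preceq z\preceq y). \tag{7}
$$
In case (i), this holds because the left side is at most its own $t$-th power, and $q$ is comparable to $\mu[\cdot]^t$ on extensions of $p$. In case (ii), Section 2 shows that the constant $P_*$ for $\nu$ is $P(t\phi)$. Hence
$$
\nu[u]=q(u)\exp\big(-(G(t)-\varepsilon)|u|+o(|u|)\big)\qquad(u\succeq p).
$$
Bounding the error term in absolute value by $\varepsilon|u|/2+O(1)$ and using $2\varepsilon<G(t)$ gives (7).

Put $\beta_n=q(\tau_n)e^{-\varepsilon(n+|\tau_n|)}/(2C)$. By the choice of $\varepsilon$, we have $e^{\lambda n}\beta_n\to\infty$. Run the argument of Section 4 without the congruence conditions and with $\beta_n$ in place of $q(b_n)$. Only the spending step needs to be replaced, by the following claim.

*If $u$ is good, $|u|=n$ and $R(u)<\delta\beta_n$, then $z=u\tau_n$ has a good extension.*

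By $(\ast)$, no prefix of $z$ lies in $\mathcal U$. As in the proof of Ville's maximal inequality, consider the minimal words $y\succeq z$ with
$$
F(y)>2F(z)\,\nu[y]/\nu[z].
$$
There are none if $F(z)=0$. Otherwise their values of $F$ sum to at most $F(z)$, so their cylinders have total $\nu$-measure at most $\nu[z]/2$. By Poincaré recurrence, some $x\in[z]$ outside these cylinders returns to $[z]$ infinitely often. In particular, $x$ contains the letter $a$ infinitely often.

By (7), every prefix $y\succeq z$ of $x$ satisfies
$$
R(y)\le2Ce^{\varepsilon|z|}R(z)\le R(u)/\beta_n<\delta\le\kappa .
$$
By (Q2), no such $y$ lies in $\mathcal U$. Cutting $x$ just before an occurrence of $a$ beyond $z$ gives the required good word. ∎

## References

[E] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.

[H1] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

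[H2] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.

[HHL] Z.-N. Hu, J.-J. Huang and B. Li, *Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory*, arXiv:2610.19546.

[HV] R. Hill and S. Velani, *Metric Diophantine approximation in Julia sets of expanding rational maps*, Publ. Math. IHÉS 85 (1997), 193–216.

[L] J. H. Lutz, *Dimension in complexity classes*, SIAM J. Comput. 32 (2003), 1236–1259.

[LWWX] B. Li, B.-W. Wang, J. Wu and J. Xu, *The shrinking target problem in the dynamical system of continued fractions*, Proc. London Math. Soc. 108 (2014), 159–186.

[M] M. V. Melián Pérez, *Targets, local weak σ-Gibbs measures and a generalized Bowen dimension formula*, arXiv:1605.08322.

[R] H. W. J. Reeve, *Shrinking targets for countable Markov maps*, arXiv:1107.4736.

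[S] O. Sarig, *Existence of Gibbs measures for countable Markov shifts*, Proc. Amer. Math. Soc. 131 (2003), 1751–1758.

[U] M. Urbański, *Diophantine analysis of conformal iterated function systems*, Monatsh. Math. 137 (2002), 325–340.

[WZ] B.-W. Wang and G.-H. Zhang, *A dynamical dimension transference principle for dynamical Diophantine approximation*, Math. Z. 298 (2021), 161–191.
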